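\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Haldane's formula in structured Cannings models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Cannings models in which each site has its own random paintbox, so that the population may have any spatial or class structure. Assuming bounded mean reproductive values and a one-generation moment condition, we prove Kimura's formula for the fixation probability of an allele with advantage $s$. The relative error is $O((s+s\Theta)^{1/4})$, uniformly in the population size and the initial configuration. Here $\Theta$ is the mixing time of a single lineage modulo the symmetries of the model, and the effective population size is the mean coalescence time of two lineages that compete for one site. The condition $s\Theta\to0$ is sharp. For a homogeneous population in any geometry $\Theta=0$, and Haldane's formula holds under moderate selection in the form $\pi\sim 2s/\E[V^2]$, where $V$ is the random reproductive value of an individual.
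\end{abstract}

\section{Introduction}\label{SecIntro}

A beneficial allele that enters a large population as a single copy is usually lost. In a well-mixed population of size $N$ with offspring variance $\rho^2$, its chance to take over is predicted by Haldane's formula
\begin{equation}\label{Haldane}
\pi\sim \frac{2s}{\rho^2},
\end{equation}
where $s$ is the selective advantage and $1/N\ll s\ll1$ \cite{Hal}. Kimura's formula \cite{Kim} extends this prediction to other initial frequencies and to $s=O(1/N)$. Boenkost, Gonz\'alez Casanova, Pokalyuk and Wakolbinger proved \eqref{Haldane} for a class of Cannings models with $s\asymp N^{-b}$. They used a branching process approximation for $0<b<\frac12$ \cite{BGPWs} and an ancestral selection graph for $\frac12<b<1$ \cite{BGPWw}. An analogue for skewed offspring laws is proved in \cite{BBDP}. In all these results the individuals are exchangeable.

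Natural populations are not exchangeable. Does \eqref{Haldane} survive population structure, and what takes the place of $\rho^2$? The literature offers three kinds of answers.

The first is \emph{invariance}. Maruyama \cite{Mar} found that subdivision with conservative migration does not change the fixation probability; see also \cite{Nag} and the circulation theorem of \cite{LHN}. This depends on an exact balance between drift and selection. Barton \cite{Bar} showed that local extinctions destroy it.

The second is \emph{diffusion approximation}. It gives formulas of Kimura type for island models and for heterogeneous networks \cite{Whi,ARS}, but these derivations do not control the error. Rigorous diffusion limits on rapidly mixing graphs are obtained in \cite{CCC} for neutral dynamics and in \cite{Che} for $s=O(1/N)$. They concern macroscopic frequencies.

The third is \emph{expansion in $s$ at fixed $N$} \cite{Rou,LL,All17}. In the form given by McAvoy and Allen \cite{MA}, it expresses the first-order coefficient through neutral coalescence for essentially every population structure. It gives no information once $Ns$ is large. Even for exchangeable models, the lack of a uniform bound on the remainder is the starting point of \cite{BGPWs}.

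The present paper shows that neutral pair coalescence determines the fixation probability far beyond the range of that expansion. We replace the paintbox of \cite{BGPWs} by a random stochastic matrix, with one row for each site. Under a regularity condition on this matrix, we prove that an allele with initial frequency $y$, weighted by reproductive value, fixes with probability
\begin{equation}\label{intro}
\frac{1-e^{-2sN_ey}}{1-e^{-2sN_e}}\,\Big(1+O\big((s+s\Theta)^{1/4}\big)\Big)
\qquad\text{as } s+s\Theta\to0 .
\end{equation}
Here $N_e$ is the mean coalescence time of two lineages that compete for the same site, and $\Theta$ is the mixing time of one lineage \emph{modulo the symmetries of the model}. No relation between $s$ and $N$ is imposed. Thus a single statement covers homogeneous populations in any geometry, however slowly they mix, periodic habitats in any dimension, and irregular networks that mix within $o(1/s)$ generations. It also applies to the Moran process on graphs. An example with two demes shows that \eqref{intro} can fail when $s\Theta$ is merely bounded.

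Our proof uses neither branching processes nor a dual selection graph. We construct an almost harmonic function from the random reproductive values. The use of exponential sub- and supermartingales for fixation probabilities goes back to Moran \cite{Mor}; see also \cite{BE}. Correcting a test function by the solution of a Poisson equation is the method of \cite{PSV}. Random reproductive values and their connection with survival are studied for pedigrees in \cite{BarEth}. The new ingredients are an explicit random corrector and a matrix factorization that reduces its Poisson equation from two lineages to one.

\section{A class of structured Cannings models with selection}\label{SecModel}

\subsection{Paintbox matrices in the neutral case}

Let $N\ge2$. In every generation each site of $[N]=\{1,\dots,N\}$ carries one individual. A \emph{paintbox matrix} is a random stochastic matrix $W=(W_{ji})_{j,i\in[N]}$. Its rows may depend on each other. Let $W^{(1)},W^{(2)},\dots$ be independent copies of $W$. Given these matrices, the individuals choose their parents independently: the one at site $j$ in generation $g$ chooses site $i$ of generation $g-1$ with probability $W^{(g)}_{ji}$. The models of \cite{BGPWs,BGPWw} are those in which all rows equal one exchangeable vector.

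We put $\Wb=\E[W]$. The unit vectors are $e_j$, and $\one$ is the vector of ones. Products and powers of vectors are taken componentwise.

\subsection{Selection and the type process}

As in \cite{BGPWs}, the weight of each wildtype parent is multiplied by $1-s$, and the rows are then normalized again. Let $X_g\in\{0,1\}^N$ indicate the sites that carry the beneficial type in generation $g$. Given $X_{g-1}$ and $W^{(g)}$, put $p=W^{(g)}X_{g-1}$. Then the $X_g(j)$ are independent Bernoulli variables with parameters $\varphi(p_j)$, where
\[
\varphi(z)=\frac{z}{1-s(1-z)} .
\]
For $s\le\frac12$ and $z\in[0,1]$ we have
\begin{equation}\label{phi}
sz(1-z)\le\varphi(z)-z\le 2sz(1-z),\qquad \varphi(z)(1-\varphi(z))\le 2z(1-z).
\end{equation}
The fixation probability is $\pi(x)=\PP_x(X_g=\one\text{ eventually})$.

\subsection{Lineages and reproductive values}

A neutral lineage is a Markov chain with transition matrix $\Wb$. The \emph{pair chain} on $[N]^2$ moves from $(j,k)$ to $(i,l)$ with probability $\E[W_{ji}W_{kl}]$. We always assume that $\Wb$ is irreducible and that the pair chain can reach the diagonal from every state. Then $\Wb$ is aperiodic and all neutral lineages coalesce. Hence $(X_g)$ is a.s.\ absorbed in $\{0,\one\}$ when $s=0$. The same holds for $s<1$, because the possible transitions do not depend on $s$.

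Let $v$ be the row vector with $v\Wb=v$ and $\sum_jv_j=N$, and write $m(a)=\sum_jv_ja_j$ for $a\in\R^N$. The entry $v_j$ is the mean reproductive value of site $j$. The \emph{random reproductive values} are the limits of bounded martingales
\[
V^{(g)}=\lim_{n\to\infty}vW^{(n)}W^{(n-1)}\cdots W^{(g+1)},\qquad V=V^{(0)} .
\]
They satisfy $V^{(g-1)}=V^{(g)}W^{(g)}$, $\E[V]=v$ and $\sum_jV_j=N$. Moreover $V^{(g)}$ is independent of $W^{(1)},\dots,W^{(g)}$. We put $\rho_j^2=\E[V_j^2]$.

Start the pair chain at $(j,j)$ and let $T_j\ge1$ be the time of its first return to the diagonal. This is the coalescence time of two independently drawn candidates for site $j$. Define
\begin{equation}\label{Ne}
t_j=\E[T_j],\qquad N_e=\frac1N\sum_jv_jt_j,\qquad \rho^2=\frac N{N_e}.
\end{equation}
These neutral quantities are determined by a linear system with at most $N^2$ unknowns.

\section{Main result}\label{SecMain}

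For $a\in\R^N$ let $h_j(a)=(Wa^2)_j-(Wa)_j^2$ be the variance of $a$ under the $j$-th row of $W$, and put
\[
\bar h_j(a)=\E[h_j(a)],\qquad D(a)=\sum_jv_j\bar h_j(a),\qquad \xi(a)=m(Wa)-m(a).
\]
For $x\in\{0,1\}^N$ and $p=Wx$ we have $h_j(x)=p_j(1-p_j)$. So $D$ measures the noise that comes from sampling the parents, while $\xi$ is the noise that comes from the paintboxes.

\begin{definition}[Regular paintbox matrices]\label{DefReg}
Let $\Delta\ge1$. We call $W$ \emph{$\Delta$-regular} if $\Delta^{-1}\le v_j\le\Delta$ for all $j$, and for all $a\in[0,1]^N$
\begin{equation}\label{reg}
\E[\xi(a)^2]\le\Delta D(a),\qquad \E[\xi(a)^4]\le\Delta\big(D(a)+D(a)^2\big).
\end{equation}
\end{definition}

Condition \eqref{reg} involves only one generation. Proposition \ref{PropEx} below verifies it for several large classes, with $\Delta$ independent of $N$ and of the geometry.

\begin{definition}[Mixing modulo symmetries]
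A \emph{symmetry} is a permutation $\sigma$ of $[N]$ such that $(W_{\sigma(j)\sigma(i)})_{j,i}$ has the law of $W$. The model is \emph{homogeneous} if the symmetries act transitively. Let $\widehat W_{ij}=v_j\Wb_{ji}/v_i$ be the time reversal of $\Wb$. Let $\tmix$ be the least $t\ge0$ such that
\[
\Big|\sum_{j\in A}\big((\widehat W^t)_{ij}-v_j/N\big)\Big|\le\frac14
\]
for all $i$ and all sets $A$ that are invariant under the symmetries. Put
\[
\gamma=\max_j\,(1-\Wb_{jj}),\qquad \Theta=\gamma\,\tmix .
\]
\end{definition}

Thus $\tmix$ is the mixing time of the chain $\widehat W$ projected on the orbits. It is at most the usual mixing time of $\widehat W$, and it is zero exactly for homogeneous models. The factor $\gamma\le1$ matters when only a small part of the population is replaced in each step.

\begin{thm}[Kimura's formula in structured populations]\label{Thm}
For every $\Delta$ there is a constant $C$ with the following property. If $W$ is $\Delta$-regular and $0<s\le\frac1{24}$, then for all $x\in\{0,1\}^N$
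\begin{equation}\label{main}
\left|\pi(x)-\frac{1-\exp(-2sN_e\,m(x)/N)}{1-\exp(-2sN_e)}\right|\le C\,(s+s\Theta)^{1/4}\,\pi(x).
\end{equation}
Moreover $\Delta^{-1}\le\rho^2\le2\Delta$. If $\rho_j^2/v_j$ does not depend on $j$, then this ratio equals $\rho^2$, and \eqref{main} holds with $\Theta$ replaced by $0$.
\end{thm}

\begin{corollary}[Haldane's formula]\label{Cor}
Consider a sequence of $\Delta$-regular models, with $\Delta$ fixed, $s_N\to0$ and $Ns_N\to\infty$.
\begin{itemize}
\item[a)] If $s_N\Theta\to0$, then $\pi(e_i)\sim 2s_Nv_i/\rho^2$, uniformly in $i$.
\item[b)] If the models are homogeneous, then, with no further condition,
\[
\pi(e_i)\sim\frac{2s_N}{\E[V_1^2]} .
\]
\end{itemize}
\end{corollary}

The corollary is immediate from the theorem, since $v=\one$ in a homogeneous model.

\begin{proposition}[Examples]\label{PropEx}
Let $\Lambda\ge1$ and assume $\Lambda^{-1}\le v_j\le\Lambda$ for all $j$, which is automatic for homogeneous models. In each of the following cases $W$ is $\Delta$-regular, with $\Delta$ depending only on $\Lambda$.
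\begin{itemize}
\item[a)] \emph{Cannings demes.} The sites are partitioned into demes $I_\beta$ of arbitrary sizes $n_\beta$. The demes carry independent exchangeable probability vectors $(w_i)_{i\in I_\beta}$ with $\E[(n_\beta w_i)^4]\le\Lambda$, and with $\E\sum_{i\in I_\beta}w_i^2\le1-\Lambda^{-1}$ if $n_\beta\ge2$. For a stochastic matrix $\mu$,
\[
W_{ji}=\mu_{\alpha\beta}w_i,\qquad j\in I_\alpha,\ i\in I_\beta .
\]
\item[b)] \emph{Dirichlet-type weights with dispersal.} For a stochastic matrix $P$ and independent $Y_i>0$ with $\E[Y_i^{16}+Y_i^{-16}]\le\Lambda$,
\[
W_{ji}=\frac{P_{ji}Y_i}{\sum_lP_{jl}Y_l}.
\]
\item[c)] \emph{Local dependence.} Row $j$ is supported on a fixed set $\mathcal N_j$, with $\E[W_{ji}W_{jl}]\ge\Lambda^{-1}$ for distinct $i,l\in\mathcal N_j$. The rows can be divided into at most $\Lambda$ classes, each consisting of independent rows.
\item[d)] \emph{Wright--Fisher models on weighted directed graphs.} The matrix $W$ is deterministic.
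\end{itemize}
\end{proposition}

The time scale in Theorem \ref{Thm} is the right one.

\begin{proposition}[Sharpness]\label{PropSharp}
There is a sequence of $\Delta$-regular models, with $\Delta$ fixed, $s_N\to0$, $Ns_N\to\infty$ and $s_N\Theta\le3$, for which $\liminf \pi(e_1)\big/(2s_Nv_1/\rho^2)\ge\frac98$.
\end{proposition}

\begin{remark}\label{Rem}
\begin{itemize}
\item[a)] \emph{Maruyama's invariance for Cannings demes.} In Proposition \ref{PropEx} a), the product of a row vector with $W$ depends only on its deme totals, and $vW$ has the same deme totals as $v$. Hence $V_i=v_in_\beta w_i^{(1)}$ for $i\in I_\beta$. Suppose that all demes have the same size $n$ and the same paintbox law, and that $\mu$ is doubly stochastic. Then $v=\one$ and $\rho_j^2=n^2\E[w_1^2]$ for all $j$. So \eqref{main} holds with error $O(s^{1/4})$ and with a value of $N_e$ that does not depend on $\mu$.

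A single deme with $w_i=Y_i/\sum_lY_l$, for i.i.d.\ $Y_i>0$, is the model of \cite{BGPWs}. If $\E[Y_1^4]<\infty$, the moment bound holds by \cite[Lemma 4.2]{BGPWs}, and $\rho^2\to\E[Y_1^2]/\E[Y_1]^2$. Thus \eqref{Haldane} holds throughout $1/N\ll s\ll1$. This includes the exponent $b=\frac12$ and the fourth moment assumption, both of which were asked for in that paper.

\item[b)] \emph{The offspring variance is the wrong parameter.} In a homogeneous model $\E[V_1^2]\ge1$, with equality exactly when $W$ is a.s.\ doubly stochastic. For an explicit case take $W_{ji}=(1-\delta)P_{ji}+\delta w_i$ with $0<\delta\le1$. Here $P$ is invariant under a transitive group, and $w$ is a paintbox on $[N]$ as in Proposition \ref{PropEx} a). Compared with the case $\delta=1$, the variable $\xi$ is multiplied by $\delta$ and $D$ by at least $\delta$, so regularity holds uniformly in $\delta$ and $P$. From $V=(1-\delta)V^{(1)}P+\delta Nw^{(1)}$ we get
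\[
\rho^2=1+\delta^2\Var(Nw_1)\sum_{t\ge0}(1-\delta)^{2t}\,\frac{N\sum_i((P^t)_{i1})^2-1}{N-1}.
\]
This involves the geometry at all distances. The law of the offspring number depends on only one column of $P$.

\item[c)] \emph{Periodic habitats.} Place a fixed periodic model of finite range, with any finite number of classes per cell, on growing tori in any dimension. The projection of $\widehat W$ on the period cell does not depend on the size of the torus. So $\Theta$ is bounded, and the error in \eqref{main} is $O(s^{1/4})$ whenever the models are uniformly regular.

\item[d)] \emph{The Moran process on a graph.} Let the individual at $i$ replace the one at $j$ at rate $L_{ji}$, multiplied by $r>1$ if it is beneficial. Assume that $L$ is irreducible and put $L_{jj}=-\sum_{i\ne j}L_{ji}$. Take $W=I+\eps L$ and $r=(1-s)^{-2}$. Up to $O(\eps^2)$, a site then turns beneficial with $\eps/(1-s)$ times its neutral rate, and turns wildtype with $\eps(1-s)$ times its neutral rate. So the jump chain of $(X_g)$ converges to that of the Moran process as $\eps\to0$, while $C$ does not depend on $\eps$. Hence \eqref{main} holds for the Moran process with
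\[
N_e=1+\frac2N\sum_j\sum_{i\neq j}v_jL_{ji}\tau_{ji}.
\]
Here $\tau_{ji}$ is the mean meeting time of two independent $L$-walks, and $\Theta$ is $\max_j|L_{jj}|$ times the mixing time of the reversed walk. For the birth-death rule of \cite{LHN} on an undirected graph, $v_j$ is proportional to $1/\deg(j)$. We obtain Kimura's formula on all connected graphs with a bounded ratio of degrees, as soon as $(r-1)(1+\Theta)\to0$.
\end{itemize}
\end{remark}

The proof of Theorem \ref{Thm} is given in Section \ref{SecProof}, and its tools are collected in Section \ref{SecAux}. Here is the plan.

Put $\lambda=2s/\rho^2$ and $M(a)=\sum_jV_ja_j$. The function $\E[e^{-\lambda M(a)}]$ is unchanged on average when a paintbox matrix is applied to $a$. Only the sampling of parents and selection affect it. Site $j$ contributes a drift proportional to $\bar h_j\,(\rho_j^2-\rho^2v_j)$. In a homogeneous model this vanishes at every site and in every configuration, which is why no mixing is needed there.

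In general we cancel the drift by adding a random quadratic form to the test function. Its coefficients solve a Poisson equation, and Lemma \ref{LemPoisson} bounds them by $C\Theta$. A direct estimate of the remaining error would require $s\Theta^2\to0$. To reach $s\Theta\to0$ we bound the gradient of the coefficients along the path of the process (Lemma \ref{LemEnergy}). All errors are then proportional to the accumulated sampling noise $\sum_gD(X_g)$. Lemma \ref{LemApriori} bounds this in terms of $\pi(x)$ itself, so that the final error is a relative one.

\section{Auxiliary results}\label{SecAux}

From now on $W$ is $\Delta$-regular and $0<s\le\frac1{24}$. Constants $C$ and the constants in $O(\cdot)$ depend only on $\Delta$, or only on $\Lambda$ in Subsection \ref{SsEx}. We use Rosenthal's inequality for martingale differences $\zeta_g$ \cite[Theorem 2.12]{HH}: with a universal constant $C_0$,
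\begin{equation}\label{Ros}
\E\Big[\Big(\sum_g\zeta_g\Big)^4\Big]\le C_0\,\E\Big[\Big(\sum_g\E[\zeta_g^2\mid\mathcal F_{g-1}]\Big)^2\Big]+C_0\sum_g\E[\zeta_g^4].
\end{equation}
By Minkowski's inequality it implies
\begin{equation}\label{MZ}
\Big\|\sum_g\zeta_g\Big\|_4^2\le \sqrt{2C_0}\,\sum_g\|\zeta_g\|_4^2 .
\end{equation}

\subsection{Moments of the reproductive values}

For $a\in\R^N$ put $a^{(0)}=a$ and $a^{(g)}=W^{(g)}a^{(g-1)}$. This is a random average process in the sense of \cite{FF}. Let $\mathcal F_g=\sigma(W^{(1)},\dots,W^{(g)})$. Then $m(a^{(g)})=\E[M(a)\mid\mathcal F_g]$.

\begin{lemma}\label{LemMom}
Let $a\in[0,1]^N$, $M=M(a)$ and $m=m(a)$. Then
\[
\Var M\le\Delta m,\qquad \E[(M-m)^4]\le C(m+m^2).
\]
In particular $v_j^2\le\rho_j^2\le2\Delta v_j$ and $\E[V_j^4]\le C$. Moreover, for $0<\lambda\le1$,
\begin{equation}\label{conc}
\big\|e^{-\lambda M}-e^{-\lambda m}\big\|_4\le C\sqrt\lambda .
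\end{equation}
\end{lemma}

\begin{proof}
Put $d_g=D(a^{(g)})$ and $S=\sum_{g\ge0}d_g$. Since $D(a)=m(a^2)-\E[m((Wa)^2)]$, telescoping gives
\[
\E\Big[\sum_{k\ge g}d_k\,\Big|\,\mathcal F_g\Big]\le m\big((a^{(g)})^2\big)\le m(a^{(g)})=\E[M\mid\mathcal F_g].
\]
Hence $\E S\le m$. The increments of the martingale $m(a^{(g)})$ obey \eqref{reg}, so $\Var M\le\Delta\E S\le\Delta m$. Also
\[
\E[S^2]\le2\sum_g\E\Big[d_g\sum_{k\ge g}d_k\Big]\le2\E[SM]<\infty ,
\]
and therefore $\E[S^2]\le4\E[M^2]\le4(m^2+\Delta m)$. By \eqref{Ros} and \eqref{reg}, $\E[(M-m)^4]\le C(\E S+\E[S^2])$, which gives the second bound. The bounds on $V_j$ are the case $a=e_j$.

By convexity, $|e^{-z}-e^{-y}|\le|z-y|\min(1,1/y)$ for $y,z\ge0$. With $y=\lambda m$, the left side of \eqref{conc} is thus at most $C\lambda(1+\sqrt m)\min(1,1/y)\le C\sqrt\lambda$.
\end{proof}

\subsection{A Poisson equation}

Let $h_l^{(g)}$ be $h_l$ computed from $W^{(g)}$. Define random nonnegative quadratic forms on $\R^N$ by
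\[
q_l(a)=\sum_{g\ge1}V_l^{(g)}\,h_l^{(g)}(a^{(g-1)}),\quad l\in[N],\qquad q_0(a)=\frac{M(a)^2}N .
\]
We write $q_l(a,b)$ for the associated symmetric bilinear forms.

\begin{lemma}\label{LemSum}
Almost surely, $\sum_{l=0}^Nq_l(a)=M(a^2)$ for all $a\in\R^N$.
\end{lemma}

\begin{proof}
Since $V^{(g-1)}=V^{(g)}W^{(g)}$, we have
\[
\sum_{l=1}^NV_l^{(g)}h_l^{(g)}(a^{(g-1)})=\sum_{l=1}^NV_l^{(g-1)}\big(a_l^{(g-1)}\big)^2-\sum_{l=1}^NV_l^{(g)}\big(a_l^{(g)}\big)^2 .
\]
The oscillation of $a^{(g)}$ is nonincreasing in $g$. It tends to zero, because $\E|a_i^{(g)}-a_k^{(g)}|$ is at most $2\|a\|_\infty$ times the probability that the lineages from $i$ and $k$ have not met after $g$ steps. Also $\sum_lV_l^{(g)}a_l^{(g)}=M(a)$ and $\sum_lV_l^{(g)}=N$ for all $g$. So all coordinates of $a^{(g)}$ tend to $M(a)/N$, and the last sum in the display tends to $q_0(a)$. Summing over $g$ proves the identity for each fixed $a$. By polarization it holds for all $a$ simultaneously.
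\end{proof}

Put $c_j=\rho_j^2-\rho^2v_j$.

\begin{lemma}\label{LemPoisson}
We have
\begin{equation}\label{Kac}
\rho^2=\frac{\sum_j\rho_j^2t_j}{\sum_jv_jt_j}\in[\Delta^{-1},2\Delta].
\end{equation}
There is a function $f:\{0,\dots,N\}\to\R$ with $f_0=0$ and $\|f\|_\infty\le C\Theta$ such that
\begin{equation}\label{Poisson}
\E\Big[\sum_{l=0}^N(f_l-f_j)\,q_l(e_j)\Big]=-c_j,\qquad j\in[N].
\end{equation}
If $\rho_j^2/v_j$ does not depend on $j$, then $c=0$ and $f=0$.
\end{lemma}

\begin{proof}
Let $A_g(l,j)=\E[((W^{(g)}\cdots W^{(1)})_{lj})^2]$, with $A_0=I$. This is the probability that the pair chain goes from $(l,l)$ to $(j,j)$ in $g$ steps. For $a=e_j$,
\[
\E\big[h_l^{(g)}(a^{(g-1)})\big]=(\Wb A_{g-1}-A_g)(l,j)\ge0 .
\]
Put $B(z)=\sum_{g\ge1}z^g(\Wb A_{g-1}-A_g)$ and $B=B(1)$. As $V^{(g)}$ is independent of $\mathcal F_g$, we have $\E[q_l(e_j)]=v_lB_{lj}$. Taking expectations in Lemma \ref{LemSum} with $a=e_j$ shows that $B$ is finite and
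\begin{equation}\label{vB}
\big(v(I-B)\big)_j=\rho_j^2/N>0 .
\end{equation}
So the nonnegative matrix $B$ has spectral radius less than one, and $I-B$ is invertible.

Let $R(z)_{lj}$ be the expectation of $z^{T_l}$ on the event that the first return to the diagonal takes place at $(j,j)$, and put $R=R(1)$. For $0<z<1$ the renewal equation gives $\sum_{g\ge0}z^gA_g=(I-R(z))^{-1}$. The definition of $B(z)$ gives $I-B(z)=(I-z\Wb)\sum_{g\ge0}z^gA_g$. Hence
\[
(I-B(z))(I-R(z))=I-z\Wb .
\]
We let $z\uparrow1$ in this identity. We also apply it to $\one$, divide by $1-z$, and let $z\uparrow1$. With the column vector $t=(t_j)$, this yields
\begin{equation}\label{factor}
(I-B)(I-R)=I-\Wb,\qquad (I-B)\,t=\one .
\end{equation}
By \eqref{vB} and \eqref{factor}, $\sum_j\rho_j^2t_j=N^2$, which is Kac's formula for the pair chain. Since $\sum_jv_jt_j=NN_e$, the equality in \eqref{Kac} follows. The bounds in \eqref{Kac} come from Lemma \ref{LemMom}. In particular $\sum_jc_jt_j=0$ and $|c_j|\le C\rho_j^2\le C$, and $c=0$ if $\rho_j^2/v_j$ is constant.

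Define the row vector $u=c(I-B)^{-1}$, and put $f_j=u_j/v_j$ and $f_0=0$. Since $\sum_{l=0}^Nq_l(e_j)=V_j$, the left side of \eqref{Poisson} is $(uB)_j-u_j=-c_j$. It remains to bound $f$. By \eqref{factor},
\[
u\one=u(I-B)t=ct=0,\qquad u(I-\Wb)=c(I-R)=:\zeta .
\]
By \eqref{vB} and \eqref{factor}, the row vector $(\rho_j^2)$ is invariant under $R$. Therefore
\[
|\zeta_j|\le|c_j|(1-R_{jj})+\sum_{l\ne j}|c_l|R_{lj}\le C\rho_j^2(1-R_{jj})\le C\gamma ,
\]
where we used $R_{jj}\ge\E[W_{jj}^2]\ge1-2\gamma$.

In terms of $f$ restricted to $[N]$, we have shown that $m(f)=0$ and $f-\widehat Wf=\zeta/v$. Thus $f=\sum_{g\ge0}\widehat W^g(\zeta/v)$. The function $\zeta/v$ satisfies $m(\zeta/v)=0$. It is constant on orbits, because it is determined by the law of $W$. If $\tmix=0$, it therefore vanishes. Otherwise the projected chain is within total variation distance $2^{-k}$ of equilibrium after $k\tmix$ steps \cite[Section 4.5]{LP}. In both cases $\|f\|_\infty\le4\tmix\|\zeta/v\|_\infty\le C\Theta$.
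\end{proof}

\subsection{Test functions}

For $k:\{0,\dots,N\}\to\R$ with $k_0=0$, define the random quadratic polynomial
\[
G_k(a)=\sum_{l=1}^Nk_l\big(q_l(a)+V_l\,a_l(1-a_l)\big).
\]

\begin{lemma}\label{LemG}
\begin{itemize}
\item[a)] Let $F$ be continuous and $\Psi(a)=\E[F(M(a),G_k(a))]$. Then
\begin{equation}\label{inv}
\Psi(x)=\E[\Psi(Wx)]\qquad\text{for all }x\in\{0,1\}^N .
\end{equation}
\item[b)] For $a\in[0,1]^N$ and $j\in[N]$,
\begin{gather*}
|G_k(a)|\le\|k\|_\infty M(a),\qquad \partial_j^2G_k(a)=2\sum_{l=0}^N(k_l-k_j)\,q_l(e_j),\\
|\partial_jG_k(a)|\le2\Big(M(a)\sum_{l=0}^N(k_l-k_j)^2q_l(e_j)\Big)^{1/2}+\|k\|_\infty V_j .
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
a) Let a prime denote objects built from $W^{(2)},W^{(3)},\dots$, and let $p=W^{(1)}x$. Then $M(x)=M'(p)$ and $q_l(x)=V'_lp_l(1-p_l)+q'_l(p)$ for $l\in[N]$. Since $x_l(1-x_l)=0$, it follows that $G_k(x)=G'_k(p)$. The primed objects are independent of $W^{(1)}$ and have the same law as the unprimed ones. This gives \eqref{inv}.

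b) By Lemma \ref{LemSum}, $|G_k(a)|\le\|k\|_\infty\big(M(a^2)+M(a-a^2)\big)=\|k\|_\infty M(a)$. The same lemma gives $\sum_{l=0}^Nq_l(a,e_j)=V_ja_j$. Hence
\[
\partial_jG_k(a)=2\sum_{l=0}^Nk_lq_l(a,e_j)+k_jV_j(1-2a_j)=2\sum_{l=0}^N(k_l-k_j)\,q_l(a,e_j)+k_jV_j .
\]
Differentiating again gives the second derivative. For the last bound use $|q_l(a,e_j)|^2\le q_l(a)q_l(e_j)$, the Cauchy--Schwarz inequality, and $\sum_lq_l(a)\le M(a)$.
\end{proof}

The effect of sampling is computed by Lindeberg's replacement method. For $X_0=x$, $p=W^{(1)}x$ and $z\in[0,1]$ put
\[
a^{j,z}=(X_1(1),\dots,X_1(j-1),z,p_{j+1},\dots,p_N).
\]

\begin{lemma}\label{LemRepl}
If $\Psi\in C^2([0,1]^N)$ satisfies \eqref{inv}, then
\[
\E_x[\Psi(X_1)]-\Psi(x)=\E_x\sum_jp_j(1-p_j)\Big(s_j\,\partial_j\Psi(a^{j,z_j})+\tfrac12\partial_j^2\Psi(a^{j,z'_j})\Big),
\]
where $s_j=s/(1-s(1-p_j))$, and $z_j,z'_j$ are random points of $[0,1]$.
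\end{lemma}

\begin{proof}
By \eqref{inv} the left side is the expectation of
\[
\Psi(X_1)-\Psi(p)=\sum_j\big(\Psi(a^{j,X_1(j)})-\Psi(a^{j,p_j})\big).
\]
Condition the $j$-th summand on $W^{(1)}$ and $X_1(1),\dots,X_1(j-1)$, and write $\psi(z)=\Psi(a^{j,z})$. Its conditional expectation is
\[
(\varphi(p_j)-p_j)(\psi(1)-\psi(0))+\big(p_j\psi(1)+(1-p_j)\psi(0)-\psi(p_j)\big).
\]
Now apply the mean value theorem to the first term, and the error formula for linear interpolation to the second.
\end{proof}

\subsection{Regularity of the examples}\label{SsEx}

\begin{proof}[Proof of Proposition \ref{PropEx}]
It suffices to show $\|\xi(a)\|_4^2\le CD(a)$. We shall use
\begin{equation}\label{Dform}
D(a)=\frac12\sum_{j,i,l}v_j\,\E[W_{ji}W_{jl}]\,(a_i-a_l)^2 .
\end{equation}

a) The vector $v$ is constant on each deme. Let $v_\beta$ be its value on $I_\beta$. For $i\in I_\beta$ let $b_i$ be $a_i$ minus the average of $a$ over $I_\beta$. Then $\xi(a)=\sum_\beta v_\beta\xi_\beta$, where the $\xi_\beta=\sum_{i\in I_\beta}n_\beta w_ib_i$ are independent and centred.

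Expand $\E[\xi_\beta^4]$ and group the quadruples of indices by their pattern of coincidences. By exchangeability the mixed moment of the $n_\beta w_i$ depends only on the pattern, and by H\"older's inequality it is at most $\Lambda$. By inclusion--exclusion, the sum of the products of the $b_i$ over one pattern is a linear combination of products of power sums, with universal coefficients. Since $\sum_{i\in I_\beta}b_i=0$, only $(\sum b_i^2)^2$ and $\sum b_i^4$ remain. So $\|\xi_\beta\|_4^2\le C\sum_{i\in I_\beta}b_i^2$, and \eqref{MZ} gives $\|\xi(a)\|_4^2\le C\sum_ib_i^2$.

Row $j\in I_\alpha$ is a mixture of the deme paintboxes with weights $\mu_{\alpha\beta}$. The variance under a mixture is at least the mixture of the variances. Hence
\[
D(a)\ge\sum_{\beta:\,n_\beta\ge2}v_\beta n_\beta\cdot n_\beta\,\omega_\beta\sum_{i\in I_\beta}b_i^2,
\]
where $\omega_\beta=\E[w_iw_l]$ for distinct $i,l\in I_\beta$. Finally $n_\beta^2\omega_\beta\ge1-\E\sum_{i\in I_\beta}w_i^2\ge\Lambda^{-1}$.

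b) Put $S_j=\sum_lP_{jl}Y_l$. By Jensen's inequality $\|S_j\|_{16}$ and $\|1/S_j\|_{16}$ are bounded. The inequality $\E[Z]\ge1/\E[1/Z]$ for $Z>0$ then gives $\Wb_{ji}\ge P_{ji}/C$ and $\E[W_{ji}W_{jl}]\ge P_{ji}P_{jl}/C$. Since $v\Wb=v$, the first of these bounds implies $\sum_jP_{ji}\le C$.

Replace $Y_i$ by an independent copy $Y_i'$, and let $S'_j$ be the new value of $S_j$. Then $(Wa)_j$ changes by
\[
\sum_lP_{ji}P_{jl}(a_i-a_l)\,\frac{(Y'_i-Y_i)Y_l}{S_jS'_j}.
\]
Each fraction is bounded in $L^4$, by H\"older's inequality. So the squared $L^4$ norm of the change of $\xi(a)$ is at most
\[
C\Big(\sum_{j,l}P_{ji}P_{jl}|a_i-a_l|\Big)^2\le C\sum_{j,l}P_{ji}P_{jl}(a_i-a_l)^2 .
\]
By Jensen's inequality the same bound holds for the $i$-th increment of the martingale $\E[\xi(a)\mid Y_1,\dots,Y_i]$. Sum over $i$, and use \eqref{MZ} and \eqref{Dform}.

c) We have $\xi(a)=\sum_jv_j((W-\Wb)a)_j$. The $j$-th summand is centred, and its absolute value is at most $\Lambda o_j$, where $o_j$ is the oscillation of $a$ on $\mathcal N_j$. Applying \eqref{MZ} within each class gives $\|\xi(a)\|_4^2\le C\sum_jo_j^2$. By \eqref{Dform} this is at most $CD(a)$.

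d) Here $\xi(a)=0$.
\end{proof}

\section{Proof of the main result}\label{SecProof}

Let $f$ be the function from Lemma \ref{LemPoisson}, and put
\[
\lambda=\frac{2s}{\rho^2},\qquad U=\|f\|_\infty,\qquad \kappa=\lambda(1+U),\qquad \Pi(x)=(1-e^{-\lambda N})\,\pi(x).
\]
By \eqref{Kac}, $s/\Delta\le\lambda\le2\Delta s$. Also $\lambda N=2sN_e$. In view of Lemma \ref{LemPoisson}, Theorem \ref{Thm} will follow from
\begin{equation}\label{goal}
\big|\Pi(x)-(1-e^{-\lambda m(x)})\big|\le C\kappa^{1/4}\,\Pi(x).
\end{equation}
For $K\ge1$ call a configuration $x$ \emph{terminal} if $x\in\{0,\one\}$ or $\lambda m(x)\ge K$. Let $\tau$ be the first $g\ge0$ for which $X_g$ is terminal, and put
\[
J(x)=\E_x\sum_{g<\tau}D(X_g).
\]

\subsection{First step: a priori bounds}

\begin{lemma}\label{LemApriori}
For all $x\in\{0,1\}^N$ and $K\ge1$,
\begin{equation}\label{apriori}
\min(1,\lambda m(x))\le C\Pi(x),\qquad 1-\pi(x)\le\frac C{1+\lambda m(x)},\qquad \lambda^2J(x)\le CK\Pi(x).
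\end{equation}
If $x$ is not terminal, then also
\begin{equation}\label{overshoot}
\lambda m(x)+\lambda\E_x[m(X_\tau)]\le CK\Pi(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\theta\le\theta_0:=s/(60\Delta)$ and $\psi(z)=\theta z/(1+\theta z)$. Put $y=\theta m(x)$ and $p=W^{(1)}x$. Split $\eta=\theta(m(X_1)-m(x))$ into the parts due to the paintbox, to selection and to sampling:
\[
\eta_1=\theta\big(m(p)-m(x)\big),\qquad\eta_2=\theta\big(m(\varphi(p))-m(p)\big),\qquad\eta_3=\theta\big(m(X_1)-m(\varphi(p))\big).
\]
The variables $\eta_1$ and $\eta_3$ are centred. By \eqref{reg} and \eqref{phi}, with $D=D(x)$,
\[
\E[\eta_1^2]\le\theta^2\Delta D,\qquad\E[\eta_3^2]\le2\theta^2\Delta D,\qquad\E[\eta_2]\ge\theta sD,\qquad0\le\eta_2\le2s(y+\eta_1).
\]
We have the identity
\[
\psi(m(X_1))-\psi(m(x))=\frac1{(1+y)^2}\Big(\eta-\frac{\eta^2}{1+y+\eta}\Big),
\]
in which $y+\eta\ge0$. If $\eta_2>|\eta_3|$, then $y+\eta\ge y+\eta_1\ge\eta_2/(2s)$. So in every case $\eta_2^2/(1+y+\eta)\le\eta_3^2+2s\eta_2$, and
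\[
\frac{\eta^2}{1+y+\eta}\le3\eta_1^2+6\eta_3^2+6s\eta_2 .
\]
The bracket in the identity therefore has expectation at least $(1-6s)\theta sD-15\theta^2\Delta D\ge\theta sD/2$. Summing over all generations gives
\begin{equation}\label{Lyap}
\psi(m(x))+\frac{\theta s}2\,\E_x\sum_{g\ge0}\frac{D(X_g)}{(1+\theta m(X_g))^2}\le\psi(N)\pi(x)\le\Pi(x).
\end{equation}
The last inequality holds because $\theta\le\lambda$ and $z/(1+z)\le1-e^{-z}$ for $z\ge0$.

The choice $\theta=\theta_0$ gives the first two bounds in \eqref{apriori}. The choice $\theta=\theta_0/K$ gives the third, since then $\theta m(X_g)\le1$ for $g<\tau$.

If $x$ is not terminal, then $\lambda m(x)\le K\min(1,\lambda m(x))$. By \eqref{phi}, $\E_x[m(X_\tau)]\le m(x)+2sJ(x)$. So \eqref{overshoot} follows from \eqref{apriori}.
\end{proof}

If $\kappa>1$, the first bound in \eqref{apriori} already implies \eqref{goal}. From now on we assume $\kappa\le1$ and take $K=\kappa^{-1/4}$.

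\subsection{Second step: an almost harmonic function}

Define
\[
\Psi(a)=\E\Big[e^{-\lambda M(a)}\Big(1+\frac{\lambda^2}2G_f(a)\Big)\Big],\qquad a\in[0,1]^N ,
\]
and
\[
Z_j=\sum_{l=0}^N(f_l-f_j)q_l(e_j),\qquad\Gamma_j=\sum_{l=0}^N(f_l-f_j)^2q_l(e_j),\qquad\Gb_j=\E[\Gamma_j].
\]
By \eqref{Poisson}, $\E[Z_j]=-c_j$. By Lemma \ref{LemSum} and the Cauchy--Schwarz inequality, $Z_j^2\le V_j\Gamma_j$. For fixed $N$ all these random variables are bounded, so we may differentiate under the expectation.

\begin{proposition}\label{PropHarm}
For all $x\in\{0,1\}^N$,
\begin{align}
\big|\Psi(x)-e^{-\lambda m(x)}\big|&\le C\sqrt\kappa\,\Pi(x),\label{close}\\
\big|\E_x[\Psi(X_1)]-\Psi(x)\big|&\le C\lambda^2\sum_j\bar h_j(x)\Big(\sqrt\kappa+\sqrt{\lambda\Gb_j}\Big).\label{harm}
\end{align}
\end{proposition}

\begin{proof}
Fix $a\in[0,1]^N$ and write $M=M(a)$, $G=G_f(a)$ and $y=\lambda m(a)$. By Lemma \ref{LemG} b),
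\begin{equation}\label{Gbounds}
\lambda^2|G|e^{-\lambda M}\le\kappa\min(1,\lambda M),\qquad\lambda|\partial_jG|\,e^{-\lambda M}\le2\sqrt{\lambda\Gamma_j}+\kappa V_j,\qquad\partial_j^2G=2Z_j .
\end{equation}
By Lemma \ref{LemMom}, $|\E[e^{-\lambda M}]-e^{-y}|$ is at most $C\sqrt\lambda$. By Taylor's formula it is also at most $\frac12\lambda^2\Var M\le\frac12\Delta\lambda y$. Hence $|\Psi(a)-e^{-y}|\le C\sqrt\kappa\min(1,y)$, and \eqref{close} follows from \eqref{apriori}.

Put $\eps_j=\sqrt\kappa+(\lambda\Gb_j)^{1/2}$. Differentiation gives
\begin{align*}
\partial_j\Psi(a)&=-\lambda\,\E\Big[e^{-\lambda M}\Big(V_j+\frac{\lambda^2}2V_jG-\frac\lambda2\partial_jG\Big)\Big],\\
\partial_j^2\Psi(a)&=\lambda^2\,\E\Big[e^{-\lambda M}\Big(V_j^2+Z_j+\frac{\lambda^2}2V_j^2G-\lambda V_j\partial_jG\Big)\Big].
\end{align*}
By \eqref{Gbounds} and $\E[V_j^2]\le C$, the terms containing $G$ or $\partial_jG$ contribute $O(\eps_j)$ to the expectations. In the other terms we replace $e^{-\lambda M}$ by $e^{-y}$. Let $\delta=|e^{-\lambda M}-e^{-y}|$. By Lemma \ref{LemMom}, the cost of this replacement is at most
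\[
\E[(V_j+V_j^2)\delta]+\E[|Z_j|\delta]\le C\|\delta\|_2+\Gb_j^{1/2}\,\|V_j\|_2^{1/2}\,\|\delta\|_4\le C\eps_j .
\]
Since $\E[V_j^2+Z_j]=\rho_j^2-c_j=\rho^2v_j$, we obtain, uniformly in $a$,
\[
\partial_j\Psi(a)=-\lambda\big(v_je^{-\lambda m(a)}+O(\eps_j)\big),\qquad
\partial_j^2\Psi(a)=\lambda^2\big(\rho^2v_je^{-\lambda m(a)}+O(\eps_j)\big).
\]
We insert this in Lemma \ref{LemRepl}, which applies by Lemma \ref{LemG} a). The values of $\lambda m$ at $a^{j,z_j}$ and $a^{j,z_j'}$ differ by at most $\lambda\Delta$, and $s_j=s+O(s^2)$. The leading terms cancel because $s\lambda=\lambda^2\rho^2/2$. What remains is $O(\lambda^2\eps_j)$ for each $j$, and this proves \eqref{harm}.
\end{proof}

At a single site $\Gb_j$ is only known to be $O(U^2)$. The next lemma shows that along the path of the process it behaves like $O(U)$.

\begin{lemma}\label{LemEnergy}
Let $J'(x)=\E_x\sum_{g<\tau}\sum_j\bar h_j(X_g)\Gb_j$. If $x$ is not terminal, then
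\[
\lambda^3J'(x)\le C\kappa K\,\Pi(x).
\]
\end{lemma}

\begin{proof}
Consider $\Phi(a)=\E[G_{f^2}(a)]$. It satisfies \eqref{inv}, and $|\Phi(a)|\le U^2m(a)$. We apply Lemma \ref{LemG} b) with $k=f^2$. From $f_l^2-f_j^2=(f_l-f_j)^2+2f_j(f_l-f_j)$ we get
\[
\tfrac12\partial_j^2\Phi(a)=\Gb_j-2f_jc_j\ge\Gb_j-CU .
\]
From $|f_l^2-f_j^2|\le2U|f_l-f_j|$ and $sU\le\Delta\kappa\le\Delta$ we get
\[
2s|\partial_j\Phi(a)|\le8sU\big(\Gb_j\,m(a)\big)^{1/2}+2s\Delta U^2\le\tfrac12\Gb_j+32s^2U^2m(a)+CU .
\]
In Lemma \ref{LemRepl} we have $s_j\le2s$ and $m(a^{j,z})\le m(X_1)+m(p)+\Delta$. The conditional expectation of the last bound, given $W^{(1)}$, is at most $3m(p)+\Delta$. Put $H=\sum_jv_jp_j(1-p_j)$, so that $\E[H]=D(x)$. Then for every configuration $x$,
\[
\E_x[\Phi(X_1)]-\Phi(x)\ge\frac12\sum_j\bar h_j(x)\Gb_j-CUD(x)-Cs^2U^2\,\E\big[H\,(1+m(p))\big].
\]
Write $m(p)=m(x)+\xi$. If $\xi\le m(x)$, then $Hm(p)\le2m(x)H$. Otherwise $Hm(p)\le m(p)^2\le4\xi^2$. So \eqref{reg} gives $\E[Hm(p)]\le(2m(x)+4\Delta)D(x)$.

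If $x$ is not terminal, then $s^2U^2(1+m(x))\le CU\kappa K\le CU$. Hence for such $x$
\[
\E_x[\Phi(X_1)]-\Phi(x)\ge\frac12\sum_j\bar h_j(x)\Gb_j-CUD(x).
\]
Summing up to time $\tau$ gives
\[
J'(x)\le CUJ(x)+2U^2\big(m(x)+\E_x[m(X_\tau)]\big).
\]
Multiply by $\lambda^3$, and use $\lambda U\le\kappa\le1$ together with Lemma \ref{LemApriori}.
\end{proof}

\subsection{Third step: optional stopping}

\begin{proof}[Proof of Theorem \ref{Thm}]
First let $x$ be terminal. If $x\in\{0,\one\}$, the left side of \eqref{goal} is zero. Otherwise $\lambda N\ge\lambda m(x)\ge K$. Then the left side is at most $2e^{-K}+1-\pi(x)\le C/K$, while $\Pi(x)\ge1/C$, both by \eqref{apriori}. So \eqref{goal} holds for terminal configurations. Together with \eqref{close}, this gives
\[
|1-\Psi(X_\tau)-\Pi(X_\tau)|\le C\kappa^{1/4}\,\Pi(X_\tau).
\]

Now let $x$ be any other configuration. The process $\Pi(X_g)$ is a bounded martingale, so $\E_x[\Pi(X_\tau)]=\Pi(x)$ and
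\begin{equation}\label{end1}
\big|1-\E_x[\Psi(X_\tau)]-\Pi(x)\big|\le C\kappa^{1/4}\,\Pi(x).
\end{equation}
Sum \eqref{harm} up to time $\tau$, and use $\sum_j\bar h_j\le\Delta D$ and the Cauchy--Schwarz inequality. By Lemmas \ref{LemApriori} and \ref{LemEnergy},
\begin{equation}\label{end2}
\big|\E_x[\Psi(X_\tau)]-\Psi(x)\big|\le C\sqrt\kappa\,\lambda^2J(x)+C\big(\lambda^2J(x)\cdot\lambda^3J'(x)\big)^{1/2}\le C\sqrt\kappa\,K\,\Pi(x).
\end{equation}
Since $\sqrt\kappa\,K=\kappa^{1/4}$, the bounds \eqref{close}, \eqref{end1} and \eqref{end2} add up to \eqref{goal}.
\end{proof}

\subsection{Sharpness of the mixing condition}

\begin{proof}[Proof of Proposition \ref{PropSharp}]
In Proposition \ref{PropEx} a), take two demes of size $n\ge2$, with $\mu_{12}=\mu_{21}=s/4$. In the first deme, which contains site $1$, let $w_i=1/n$. In the second let $w$ be Dirichlet$(1,\dots,1)$. Then $v=\one$, and $\Delta$ can be chosen independently of $n$ and $s$. The projected chain is the two-state chain $\mu$, so $s\Theta\le3$.

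Fix $s$ and let $n\to\infty$. The deme labels of two lineages move as independent copies of the chain $\mu$. When both lineages choose the first deme they meet with probability $1/n$, and when both choose the second they meet with probability $2/(n+1)$. The labels equilibrate in a time that does not depend on $n$, and each of the two events has equilibrium probability $\frac14$. Hence $t_j\sim4n/3$ for all $j$, and $\rho^2\to\frac32$.

On the other hand, suppose the first deme contains $k$ beneficial individuals. Their number in the next generation dominates a $\mathrm{Bin}(n,\varphi((1-s/4)k/n))$ variable. As $n\to\infty$, these are the transitions of a Galton--Watson process with Poisson offspring of mean $(1-s/4)/(1-s)$. Let $\chi(s)$ be its survival probability. For each fixed $k$, the population thus reaches $k$ beneficial individuals with probability at least $\chi(s)-o(1)$. By \eqref{apriori} it then goes to fixation with probability at least $1-C/(sk)$. So $\liminf_n\pi(e_1)\ge\chi(s)$.

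The equation $1-\chi=\exp(-\chi(1-s/4)/(1-s))$ gives $\chi(s)\sim\frac32s$ as $s\to0$, whereas $2s/\rho^2\to\frac43s$ as $n\to\infty$. A diagonal sequence has the required properties.
\end{proof}

\section{Discussion}

Theorem \ref{Thm} connects the expansion at fixed $N$ with the regime of moderate selection. Indeed,
\[
N\pi(x)=m(x)+\E_x\sum_{g\ge0}\big(m(X_{g+1})-m(X_g)\big),
\]
so the derivative of $N\pi(x)$ at $s=0$ is the neutral expectation of $\sum_gD(X_g)$; compare \cite[Theorem 1]{MA}. Following two lineages backwards shows that, under neutrality, $\sum_i\E_{e_i}[\bar h_j(X_g)]=\PP(T_j>g+1)$. Therefore, at fixed $N$,
\[
\frac1N\sum_i\pi(e_i)=\frac1N+\frac{N_e-1}N\,s+O(s^2).
\]
An effective size defined through such a slope is used for death-birth processes on graphs in \cite{All20}. Corollary \ref{Cor} says that the same average is asymptotic to $2sN_e/N$ when $1/N\ll s\ll1/(1+\Theta)$. So the constant in Haldane's formula is asymptotically twice the weak-selection slope. A structure that amplifies or suppresses selection to first order does so by the same factor in this whole range.

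The size $N_e$ is not the coalescence time of two individuals sampled from the whole population. On a long cycle that time is of order $N^2$, while $N_e$ is of order $N$. Selection acts only when different types compete for a site, and \eqref{Ne} averages over exactly such pairs. In a homogeneous population this gives $N_e=N/\E[V_1^2]$. Geography then affects fixation only through the variance of the reproductive value. In the exchangeable case that value is settled within one generation, which explains why the offspring variance appears in \cite{BGPWs}.

Some restrictions remain. The paintbox matrices are independent over time, selection does not depend on frequency, and the mean reproductive values are bounded above and below. Condition \eqref{reg} excludes environmental noise that is much larger than the sampling noise, such as the frequent extinction of large demes, for which other formulas arise \cite{Bar}. We do not expect the exponent $\frac14$ to be optimal. Finally, when $s\Theta$ does not tend to zero, the example of Proposition \ref{PropSharp} shows that the fate of a mutant can be decided near its place of birth. Local effective sizes would then have to replace $N_e$.

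\end{document}
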